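# Rényi entropy production versus memory effects on the trajectories of open quantum systems

Claude

*Autonomous unpublished manuscript*

## Abstract

P-divisibility is known to be equivalent to the non-negativity of the map entropy production. That quantity is a minimum over all states, including states that the dynamics cannot reach. We obtain an equivalence that involves only actual trajectories. An invertible finite-dimensional dynamics is P-divisible if and only if its Rényi entropy production rates are all non-negative. Initial states arbitrarily close to one reference state suffice, and no fixed point is needed.

We then determine which Rényi order is required. Let $\delta$ be the relative size of the violation and $\eta$ the radius of a ball of reachable states. The order is $1/(\eta\delta)$ for a qubit and $\ln(e/\delta)/(\eta\delta)$ in every higher dimension, and both scalings are optimal. The von Neumann rate can miss a violation even with entangled copies and an arbitrary ancilla. For the map entropy production itself, we find the optimal purity of the states needed to detect a violation, and we extend the equivalence to bounded generators in infinite dimension.

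## I. Introduction

Entropy production measures the irreversibility of an open quantum system. For a Markovian semigroup its rate is non-negative [1], so negative rates are a natural signature of memory effects [2]. The harder question is whether every memory effect leaves such a signature.

Théret, Sugny and Latune [3] studied this question for phase-covariant qubit dynamics with a constant fixed point. They proved that P-divisibility is equivalent to the non-negativity of the map entropy production $\sigma_{\rm map}$. They also report that Ref. [4] extends the equivalence to all finite-dimensional systems. However, $\sigma_{\rm map}$ is evaluated on states that no initial preparation may produce. For the states that are produced, Ref. [3] finds numerically that the equivalence fails at strong coupling.

Similar obstacles are known for measures of distinguishability. The trace norm of Helstrom matrices characterizes P-divisibility of invertible maps [5]. The Jensen–Shannon and skew divergences do not [6], and related limitations affect the mutual information [7] and the Fisher information [8]. Sandwiched Rényi divergences have been proposed as witnesses of memory effects [9]. They also underlie the family of second laws of quantum thermodynamics [10].

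In this paper, we show that this family detects every violation of P-divisibility on actual trajectories, and we find the optimal order at which it does so. The mechanism is that a high-order rate close to equilibrium reproduces the von Neumann rate of a time-reversed generator far from equilibrium.

Section II defines the rates and Sec. III introduces two model systems. Section IV compares the Rényi rates with $\sigma_{\rm map}$, and Sec. V describes what the von Neumann rate misses. The main theorems are stated in Sec. VI and discussed in Sec. VII. The longer proofs are in the Appendices.

## II. Entropy production

The system has dimension $d\ge2$ and evolves as $\rho(t)=\Lambda_t\rho(0)$. The maps $\Lambda_t$ are completely positive and trace preserving (CPTP), invertible as linear maps, and piecewise continuously differentiable. Time derivatives are taken from the right, and the generator is $\mathcal L=\mathcal L_t=\dot\Lambda_t\Lambda_t^{-1}$. By invertibility, full-rank states keep full rank. All rates below are evaluated on full-rank states.

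If $\omega$ is a full-rank state with $\mathcal L\omega=0$, the fixed-point entropy production is

$$\sigma^{fp}(\rho)=-{\rm Tr}[\mathcal L\rho\,(\ln\rho-\ln\omega)].\tag{1}$$

Its infimum over the states reachable at time $t$ is $\sigma^{fp}_{\min}$. Its infimum over all states is $\sigma_{\rm map}$ [3].

More generally, let $\omega(0)$ be any full-rank state and take $\omega=\omega(t)=\Lambda_t\omega(0)$ as a reference. For $\alpha>1$, set $q=1/\alpha$ and $p=1-q$. The sandwiched Rényi divergence [11] is

$$D_\alpha[\rho|\omega]=\frac{\ln{\rm Tr}\,G^\alpha}{\alpha-1},\qquad G=\omega^{-p/2}\rho\,\omega^{-p/2},$$

and $D_1$ is the relative entropy. The Rényi entropy production rate is

$$\sigma_\alpha(t)=-\frac{d}{dt}D_\alpha[\rho(t)|\omega(t)].\tag{2}$$

It depends only on $\rho$, $\omega$ and $\mathcal L$ at time $t$, and it is linear in $\mathcal L$. Hamiltonian terms do not contribute, so any rotating frame may be used. If $\mathcal L\omega=0$, then $\sigma_1=\sigma^{fp}$.

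We shall parametrize $\rho$ by its *escort state* $\tau=G^\alpha/{\rm Tr}\,G^\alpha$. Every full-rank state $\tau$ occurs, with

$$\rho\propto\omega^{p/2}\tau^q\omega^{p/2}.\tag{3}$$

The relative density $x=\omega^{-1/2}\rho\,\omega^{-1/2}$ obeys $\dot x=\mathcal Mx$, where

$$\mathcal MX=\omega^{-1/2}\mathcal L(\omega^{1/2}X\omega^{1/2})\,\omega^{-1/2}+KX+XK^\dagger,\qquad K=\Big(\frac{d}{dt}\omega^{-1/2}\Big)\omega^{1/2}.\tag{4}$$

Taking $\rho=\omega$ shows that $\mathcal MI=0$. Now write $G=WxW$ with $W=\omega^{q/2}$, and use $\frac{d}{dt}{\rm Tr}\,G^\alpha=\alpha{\rm Tr}[G^{\alpha-1}\dot G]$. This gives

$$p\,\sigma_\alpha=-{\rm Tr}\big[W\tau^pW\,\mathcal M(W^{-1}\tau^qW^{-1})\big]-{\rm Tr}\big[\tau(\dot WW^{-1}+W^{-1}\dot W)\big].\tag{5}$$

For a stationary reference, Eq. (5) is the formula of Ref. [12], and the passage from $\rho$ to $\tau$ corresponds to the power operator of Ref. [13].

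Finally, for $0<\eta<1$ we define the ball of states

$$B_\eta(\omega)=\{\rho:\ (1-\eta)\omega\le\rho\le(1+\eta)\omega\}.$$

The radius $\eta$ is called *accessible* at time $t$ if every state of $B_\eta(\omega(t))$ is reachable.

## III. Description of the model systems

The theorems hold for general dynamics. Two models are used to prove that they are optimal.

The first is the phase-covariant qubit of Ref. [3]. In a rotating frame, its Bloch coordinates obey

$$\dot r_{x,y}=-\Gamma r_{x,y},\qquad \dot r_z=\gamma_+(z_\infty-r_z).\tag{6}$$

We take $\gamma_+>0$, $\Gamma\ge0$ and $0<z_\infty<1$, and write $z_\infty=\tanh b=\sin\chi$ with $0<\chi<\pi/2$. The fixed point is $\omega\propto e^{b\sigma_z}$.

The second has $d\ge3$, $\omega=I/d$ and

$$\mathcal LX=(1-\delta_0)\,(I\,{\rm Tr}X-dX)+X-X^T,\qquad 0<\delta_0\le\tfrac14.\tag{7}$$

At $\delta_0=0$ this is the Lindblad generator built from the Werner–Holevo channel [14]. It is self-adjoint for the Hilbert–Schmidt product. Its eigenvalues on traceless matrices are $-(1-\delta_0)d$ and $2-(1-\delta_0)d$, which are both negative.

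We turn each model into a dynamical map by first shrinking the state space, an idea used in Ref. [6]. Let $\mathcal EX=\omega{\rm Tr}X$ and $t_0=\ln(1/\eta)$. The generator is $\mathcal E-{\rm id}$ before $t_0$ and $\mathcal L$ afterwards, so

$$\Lambda_t=\mathcal E+\eta\,e^{(t-t_0)\mathcal L}({\rm id}-\mathcal E),\qquad t\ge t_0.\tag{8}$$

The dynamics is CP-divisible before $t_0$, and $\eta$ is accessible at $t_0$.

Let $\lambda$ be the smallest eigenvalue of $\omega$. In both models, $e^{s\mathcal L}$ with $s\ge0$ contracts the Hilbert–Schmidt norm of traceless matrices. The Choi matrix of the second term in Eq. (8) therefore has norm at most $2d^2\eta$. That of $\mathcal E$ is $\omega\otimes I\ge\lambda$.

Assume that $\eta':=2d^2\eta/\lambda\le1/2$. Then $\Lambda_t-(1-\eta')\mathcal E$ and $(1+\eta')\mathcal E-\Lambda_t$ are completely positive. Hence $\Lambda_t$ is CPTP, and for any ancilla $R$ and any $t\ge t_0$,

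$$(\Lambda_t\otimes{\rm id})\rho_{AR}\in B_{\eta'}(\omega\otimes\rho_R).\tag{9}$$

## IV. Entropy production comparison

The unreachable states in the definition of $\sigma_{\rm map}$ turn out to be the escort states of reachable ones. When $\mathcal L\omega=0$, the Petz time reversal [15] of the generator is

$$\tilde{\mathcal L}X=\omega^{1/2}\mathcal L^\dagger(\omega^{-1/2}X\omega^{-1/2})\,\omega^{1/2}=\mathcal M^\dagger X.$$

**Proposition 1.** *Assume that $\mathcal L_t\omega(t)=0$, and let $\tau$ be any full-rank state. For large $\alpha$, the state (3) is reachable at time $t$, and its rate satisfies*

$$\lim_{\alpha\to\infty}\alpha\,\sigma_\alpha=-{\rm Tr}[\tilde{\mathcal L}\tau\,(\ln\tau-\ln\omega)].\tag{10}$$

*Proof.* The state (3) tends to $\omega(t)$. Its preimage under $\Lambda_t$ thus tends to $\omega(0)$ and is eventually positive. In Eq. (5) we have $\dot W=0$, together with

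$$W\tau^pW=\tau+O(q),\qquad W^{-1}\tau^qW^{-1}=I+q(\ln\tau-\ln\omega)+O(q^2).$$

The result follows from $\mathcal MI=0$. $\square$

For the qubit (6) one has $\tilde{\mathcal L}=\mathcal L$ (Appendix B). Thus $\sigma_{\rm map}$ is exactly the infimum over $\tau$ of the limits (10), each of which involves only actual trajectories.

This model can in fact be solved at every order. Let the Bloch vector of $\tau$ have length $\tanh u$, and let $n$ be the cosine of its polar angle. Appendix B shows that

$$\sigma_\alpha=\frac{\sinh(qu)\sinh(pu)}{p\cosh u}\Big[\Gamma(1-n^2)+\gamma_+\kappa\,(n-a_q)(n-a_p)\Big],\tag{11}$$

where

$$a_s=\frac{\tanh sb}{\tanh su},\qquad \kappa=\frac{\cosh qb\,\cosh pb}{\cosh b}\le1.$$

The cases $\alpha=1$ and $u=0$ are obtained by continuity, with $a_0=b/u$. At $\alpha=1$ we recover the expression of Ref. [3].

## V. Entropy production and memory effects

The dynamics is P-divisible at time $t$ if $e^{s\mathcal L_t}$ is positive for all $s\ge0$. By Kossakowski's theorem [16], this holds if and only if $\langle\varphi|\mathcal L(|\psi\rangle\langle\psi|)|\varphi\rangle\ge0$ for all orthonormal $\varphi,\psi$. We measure the violation by

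$$\nu=\max\Big\{0,\ -\min_{\varphi\perp\psi}\langle\varphi|\mathcal L(|\psi\rangle\langle\psi|)|\varphi\rangle\Big\},\qquad \delta=\frac{\nu}{\|\mathcal L\|}\le1,\tag{12}$$

where $\|\mathcal L\|$ is induced by the operator norm.

For the qubit, put $\delta_0=\sin^2(\chi/2)-\Gamma/\gamma_+$. If $\psi$ has Bloch coordinate $r_z=n$, then

$$\langle\varphi|\mathcal L(|\psi\rangle\langle\psi|)|\varphi\rangle=\frac{\gamma_+}{2}\Big[\big(n\cos\tfrac\chi2-\sin\tfrac\chi2\big)^2-\delta_0(1-n^2)\Big].$$

P-divisibility therefore fails exactly when $\delta_0>0$, in agreement with Refs. [3,17]. In that case $\nu/\gamma_+$ lies between $\delta_0[1-\tan^2(\chi/2)]/2$ and $\delta_0/2$.

For the model (7), the same matrix element equals $1-\delta_0-|\langle\varphi|\bar\psi\rangle|^2$, where the bar denotes complex conjugation. Since $\bar\psi$ can be orthogonal to $\psi$, we have $\nu=\delta_0$. In both models, $\delta/\delta_0$ stays between two positive constants as $\delta_0\to0$.

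**Proposition 2.** *There is a constant $k>0$, depending only on $z_\infty$, with the following property. For the qubit (6) with $\delta_0>0$, one has $\sigma_\alpha\ge0$ for every $\alpha\ge1$ whenever $u\le k/\delta_0$.*

The proof is in Appendix B. For $\alpha=1$ we have $\tau=\rho$. Hence, if all reachable states have Bloch radius at most $r<1$, then $\sigma^{fp}_{\min}$ misses every violation with $\delta_0\le k/{\rm artanh}\,r$. This gives an analytical mechanism for the discrepancy seen in Ref. [3]. It applies at any coupling strength, as soon as $\delta_0$ crosses zero continuously while all reachable states are mixed.

Entanglement does not remove this blind spot.

**Proposition 3.** *Consider the qubit dynamics (8) with $\gamma_+=1$, $0<\Gamma<\sin^2(\chi/2)$ and $\eta'\le\Gamma/2$. It is not P-divisible at any time $t\ge t_0$. Yet, for any number $N$ of copies, any finite-dimensional ancilla $R$ and any joint initial state, $D_1[\rho(t)|\omega^{\otimes N}\otimes\rho_R]$ never increases.*

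The proof is in Appendix D.

## VI. Equivalence between P-divisibility and non-negativity of $\sigma_\alpha$

We now return to an arbitrary dynamics as in Sec. II.

**Theorem 1.** *Fix a time $t$, a full-rank state $\omega(0)$ and any neighborhood $U$ of $\omega(0)$ in the set of states. The following statements are equivalent.*

1. *The dynamics is P-divisible at time $t$.*
2. *$\sigma_\alpha(t)\ge0$ for every $\alpha\ge1$ and every initial state.*
3. *For some unbounded set of orders $\alpha$, $\sigma_\alpha(t)\ge0$ for every initial state in $U$.*

Applied to $\Lambda_t\otimes{\rm id}_d$, the theorem characterizes CP-divisibility in the same way.

The next result shows that a single finite order detects a given violation, and that the negative rate measures its size. Define

$$\ell(\delta)=1\quad(d=2),\qquad \ell(\delta)=\ln(e/\delta)\quad(d\ge3).$$

**Theorem 2.** *Assume that $\delta>0$, and let $\lambda$ be the smallest eigenvalue of $\omega$. There are constants $c,C>0$, depending only on $\lambda$, such that the following hold.*

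*(a) If $0<\eta<1$ and $\alpha\ge C\ell(\delta)/(\eta\delta)$, then*

$$-C\eta\nu\ \le\ \min_{\rho\in B_\eta(\omega)}\sigma_\alpha\ \le\ -c\,\eta\nu.\tag{13}$$

*When $\eta$ is accessible, the minimum is attained on an actual trajectory.*

*(b) If $\mathcal L\omega=0$, then $\sigma^{fp}$ is negative on a state whose eigenvalues are all at least $e^{-C\ell(\delta)/\delta}$.*

Together with data processing, part (b) contains the equivalence of Refs. [3,4] for full-rank fixed points, and makes it quantitative. Both parts are optimal.

**Theorem 3.** *For each $d\ge2$ there are a full-rank state $\omega$, a constant $c>0$, and generators $\mathcal L$ with $\mathcal L\omega=0$ and arbitrarily small $\delta>0$, such that the following hold.*

*(a) For every sufficiently small $\eta$, the dynamics (8) has accessible radius $\eta$ at $t_0$ and violation $\delta$ at all $t\ge t_0$. Nevertheless, $\sigma_\alpha(t)\ge0$ at all times, for all initial states and all $1\le\alpha\le c\,\ell(\delta)/(\eta\delta)$.*

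*(b) $\sigma^{fp}\ge0$ on every state whose eigenvalues are all at least $e^{-c\ell(\delta)/\delta}$.*

In particular, no bounded set of orders can be used in statement 3 of Theorem 1, even if all initial states are allowed.

The idea of the proof is visible at $\alpha=\infty$, where $D_\infty[\rho|\omega]\le\ln(1+\eta)$ means $\rho\le(1+\eta)\omega$. This inequality says that $\rho=(1+\eta)\omega-\eta\rho'$ for some state $\rho'$. For small $\eta$, the sublevel set of $D_\infty$ is thus a small inverted copy of the whole state space, and it is reachable. A loss of positivity anywhere on the boundary of the state space is reproduced on the boundary of this copy.

At finite order, we choose an escort state concentrated on one vector and strongly suppressed on a second. For $d\ge3$, the remaining levels must also be depleted to a power of $\delta$, and this costs the factor $\ln(e/\delta)$. The details are in Appendix A, and optimality is proved in Appendix C.

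Without the quantitative bound, the argument for Theorem 2(b) does not need finite dimension (Appendix E).

**Proposition 4.** *Let $\mathcal L$ be a bounded, Hermiticity-preserving, trace-annihilating map on the trace class of a separable Hilbert space. Let $\omega$ be a faithful state with $\mathcal L\omega=0$. Then $e^{s\mathcal L}$ is positive for all $s\ge0$ if and only if $\sigma^{fp}(\rho)\ge0$ for every state $\rho=e^{\ln\omega+h}$ with $h$ bounded and self-adjoint.*

## VII. Conclusion

We have shown that the link between entropy production and P-divisibility can be established without unreachable states. An invertible finite-dimensional dynamics is P-divisible exactly when all the Rényi second laws of order $\alpha\ge1$ hold in differential form along its trajectories. The worst-case order needed to reveal a violation is $\ell(\delta)/(\eta\delta)$, up to constants, so qubits and larger systems differ by a logarithm.

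The von Neumann rate may need states with eigenvalues as small as $e^{-c\ell(\delta)/\delta}$. Strong contraction makes such states unreachable, and neither copies nor ancillas compensate for this in general.

We have not optimized the dependence of the constants on $\lambda$. Non-invertible dynamics and unbounded generators are not covered and remain natural next steps.

## Appendix A: Proof of Theorems 1 and 2

### 1. P-divisibility is sufficient

For $\alpha\ge1$, the divergence $D_\alpha$ does not increase under positive trace-preserving maps [18]. Moreover,

$$\sigma_\alpha=-\frac{d}{ds}D_\alpha[e^{s\mathcal L}\rho\,|\,e^{s\mathcal L}\omega]\Big|_{s=0}.$$

So $\sigma_\alpha\ge0$ whenever $\mathcal L$ satisfies Kossakowski's condition. This proves $1\Rightarrow2$ in Theorem 1, and $2\Rightarrow3$ is immediate.

### 2. A state with negative rate

Rescale time so that $\|\mathcal L\|=1$ and $\nu=\delta$. The constants in $O(\cdot)$ depend only on $\lambda$; note that $d\le1/\lambda$. We have

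$$\|\mathcal M\|=O(1),\qquad W^{\pm1}=I+O(q),\qquad \dot W=O(q).$$

Let $\varphi,\psi$ attain the minimum in Eq. (12). Define unit vectors $v\propto\omega^{1/2}\varphi$ and $w\propto\omega^{-1/2}\psi$, with projectors $P_v$ and $P_w$. They are orthogonal, so the terms containing $K$ in Eq. (4) drop out of the following matrix element:

$$\langle v|\mathcal M(P_w)|v\rangle=\frac{-\delta}{\langle\varphi|\omega|\varphi\rangle\langle\psi|\omega^{-1}|\psi\rangle}\le-\lambda\delta.\tag{A1}$$

Let $P=I-P_v-P_w$, $\theta=\eta/6$ and $0<\varepsilon<1$. Choose the escort state $\tau=T/{\rm Tr}\,T$, where

$$T=P_v+\varepsilon P+(1-\theta)^\alpha P_w,\qquad 1\le{\rm Tr}\,T\le d.$$

Set $m=\ln(e/\varepsilon)$ if $d\ge3$. If $d=2$, then $P=0$; we set $m=1$ and omit all terms containing $\varepsilon$.

For $\alpha\ge2$ we have $1-\varepsilon^q\le q\ln(1/\varepsilon)$, $\varepsilon^p\le\sqrt\varepsilon$ and $(1-\theta)^{\alpha-1}\le2q/\theta$. Therefore

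$$X:=W^{-1}T^qW^{-1}=I-\theta P_w+O(qm),$$

$$Y:=WT^pW=P_v+O(\sqrt\varepsilon+q/\theta),\qquad\|Y\|\le1.$$

Insert these into Eq. (5), and use $\mathcal MI=0$ and Eq. (A1). For some $C_1\ge1$,

$$p\,\sigma_\alpha{\rm Tr}\,T\le-\lambda\delta\theta+C_1(\theta\sqrt\varepsilon+qm).\tag{A2}$$

Take $\sqrt\varepsilon=\lambda\delta/(4C_1)$, so that $m=O(\ell(\delta))$. If $\alpha\ge C\ell(\delta)/(\eta\delta)$ with $C$ large enough, then

$$C_1qm\le\lambda\delta\theta/4,\qquad\|X-I\|\le2\theta.$$

The first inequality and Eq. (A2) give $\sigma_\alpha\le-\lambda\delta\eta/(12d)$.

The corresponding state has relative density $x=X/{\rm Tr}(\omega X)$. The second inequality gives $\|x-I\|\le4\theta/(1-2\theta)\le\eta$, so this state lies in $B_\eta(\omega)$. The upper bound in Eq. (13) follows.

### 3. P-divisibility is necessary

Since $\Lambda_t$ is invertible, $\Lambda_t(U)$ contains $B_\eta(\omega(t))$ for some $\eta>0$. If $\delta>0$, the preceding construction gives an initial state in $U$ with $\sigma_\alpha(t)<0$, for every large $\alpha$. This proves $3\Rightarrow1$. $\square$

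### 4. Lower bound in Eq. (13)

Let $\mathcal EX=\omega{\rm Tr}X$. The generator $\mathcal L+(\nu/\lambda)(\mathcal E-{\rm id})$ satisfies Kossakowski's condition, so its rate is non-negative.

Under $\mathcal E-{\rm id}$ alone, $\dot\omega=0$ and $\dot G=\omega^q-G$. On $B_\eta(\omega)$ we have $G\le(1+\eta)\omega^q$. For $\alpha\ge2$, the rate of $\mathcal E-{\rm id}$ is therefore

$$\frac1p\Big(1-\frac{{\rm Tr}[G^{\alpha-1}\omega^q]}{{\rm Tr}\,G^\alpha}\Big)\le\frac{\eta}{p(1+\eta)}\le2\eta.$$

Linearity in the generator gives $\sigma_\alpha\ge-2\eta\nu/\lambda$. $\square$

### 5. Proof of Theorem 2(b)

Again let $\|\mathcal L\|=1$. Take $\rho=T/{\rm Tr}\,T$ with

$$T=P_\psi+\tfrac\delta4(I-P_\psi-P_\varphi)+e^{-s}P_\varphi,\qquad e^{-s}\le\delta/4.$$

The middle term vanishes for $d=2$. Since ${\rm Tr}\,\mathcal LT=0$,

$$\sigma^{fp}\,{\rm Tr}\,T=s\langle\varphi|\mathcal LT|\varphi\rangle+O(\ell(\delta))\le-s\delta/2+O(\ell(\delta)).$$

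This is negative for $s=C_2\ell(\delta)/\delta$ with $C_2$ large. The eigenvalues of $\rho$ are at least $e^{-s}/d$. $\square$

## Appendix B: The phase-covariant qubit

### 1. Derivation of Eq. (11)

Conjugation by $\omega^{1/2}$ multiplies $\sigma_x$ and $\sigma_y$ by a scalar. It maps $\sigma_z-z_\infty I$ to a traceless diagonal matrix. Hence

$$\mathcal M\sigma_{x,y}=-\Gamma\sigma_{x,y},\qquad\mathcal M\sigma_z=-\gamma_+(\sigma_z-z_\infty I).$$

Thus $\mathcal M=\mathcal L^\dagger$ and $\tilde{\mathcal L}=\mathcal L$.

By symmetry we may take $\tau=T/(2\cosh u)$ with $T=\exp[u(n\sigma_z+\sqrt{1-n^2}\,\sigma_x)]$. Scalar factors in $W$ cancel in Eq. (5), so we use $W=e^{qb\sigma_z/2}$. Then

$$X=W^{-1}T^qW^{-1}=e^{-qb\sigma_z}(\cosh qu+n\sinh qu\;\sigma_z)+\sqrt{1-n^2}\,\sinh qu\;\sigma_x,$$

$$Y=WT^pW=e^{qb\sigma_z}(\cosh pu+n\sinh pu\;\sigma_z)+\sqrt{1-n^2}\,\sinh pu\;\sigma_x.$$

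The coefficient of $\sigma_z$ in $X$ is $\cosh qb\,\sinh qu\,(n-a_q)$. The identity $\sigma_z-z_\infty I=\sigma_ze^{-b\sigma_z}/\cosh b$ gives

$${\rm Tr}[Y(\sigma_z-z_\infty I)]=\frac{2\cosh pb\,\sinh pu}{\cosh b}\,(n-a_p).$$

Substituting into $2p\cosh u\;\sigma_\alpha=-{\rm Tr}[Y\mathcal MX]$ yields Eq. (11).

### 2. Proof of Proposition 2

If $u\le b$, then $a_q,a_p\ge1$ and Eq. (11) is non-negative.

Let $u>b$. Then $a_s\in(0,1)$ increases with $s$, because $y/\sinh y$ decreases with $y$. Write $a_s=\sin A_s$, $\mu=(A_q+A_p)/2$ and $\zeta=(A_q-A_p)/2$. The bracket in Eq. (11) equals

$$(\Gamma-\gamma_+\kappa\sin^2\zeta)(1-n^2)+\gamma_+\kappa\,(n\cos\zeta-\sin\mu)^2.$$

It is non-negative if $\Gamma/\gamma_+\ge\sin^2\zeta$. Also $2|\zeta|\le A_1-A_0$, so it remains to bound $A_1-A_0$.

For $0\le\beta\le b$, define

$$H(\beta)=\arcsin(\tanh\beta)+\arcsin\frac\beta u-\arcsin\frac{\tanh\beta}{\tanh u}.$$

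Then $H(0)=0$ and $H(b)=\chi+A_0-A_1$. Set

$$J=\sinh(u+\beta)\sinh(u-\beta)\ge(u^2-\beta^2)\,\frac{\sinh b}{b}.$$

Differentiation gives

$$H'={\rm sech}\,\beta+\frac1{\sqrt{u^2-\beta^2}}-\sqrt{{\rm sech}^2\beta+\frac1J}\ \ge\ \frac{1-\sqrt{b/\sinh b}}{u}.$$

Therefore $0\le A_1-A_0\le\chi-y$, where $y=k_0/u$ and $k_0=b\,(1-\sqrt{b/\sinh b})>0$. It follows that

$$\sin^2\zeta\le\sin^2\tfrac\chi2-\sin\big(\chi-\tfrac y2\big)\sin\tfrac y2\le\sin^2\tfrac\chi2-\frac ku,\qquad k=\frac{k_0}{\pi}\sin\tfrac\chi2.$$

If $u\le k/\delta_0$, the right-hand side is at most $\Gamma/\gamma_+$. $\square$

## Appendix C: Proof of Theorem 3

Before $t_0$ all rates are non-negative by Appendix A. After $t_0$ the state lies in $B_{\eta'}(\omega)$ by Eq. (9). Recall that $\eta'$ is proportional to $\eta$ and that $\delta$ is comparable to $\delta_0$.

### 1. Qubits

Use the model (6) with $\gamma_+=1$ and any fixed $z_\infty$. On $B_{\eta'}(\omega)$ we have $(1-\eta')\omega^q\le G\le(1+\eta')\omega^q$. Comparing the two eigenvalues of $G^\alpha$ gives

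$$u\le b+\alpha\,{\rm artanh}\,\eta'\le b+2\alpha\eta'.$$

For $\delta_0\le k/(2b)$, Proposition 2 gives $\sigma_\alpha\ge0$ for all $\alpha\le k/(4\eta'\delta_0)$. This proves (a).

Part (b) is Proposition 2 at $\alpha=1$, since the smallest eigenvalue of $\rho$ is then $1/(1+e^{2u})$.

### 2. Dimension $d\ge3$

Use the model (7), and write $\rho=\sum_ir_i|i\rangle\langle i|$. For $i\ne j$, put

$$w_{ij}=\langle i|\mathcal L(|j\rangle\langle j|)|i\rangle=1-\delta_0-|\langle i|\bar j\rangle|^2=w_{ji}.$$

Let $f(r)=r^{\alpha-1}/(\alpha-1)$, or $f(r)=\ln r$ if $\alpha=1$. Since $\mathcal L$ annihilates the trace,

$$\sigma_\alpha=\frac{\alpha}{{\rm Tr}\rho^\alpha}\sum_{i<j}w_{ij}e_{ij},\qquad e_{ij}=(r_i-r_j)[f(r_i)-f(r_j)]\ge0.\tag{C1}$$

**Lemma 1.** *Suppose that $r_{\max}/r_{\min}\le3$ and $\alpha(r_{\max}/r_{\min}-1)\le S$, with $S\ge1$. Then, for all $i,j,l$,*

$$e_{il}+e_{lj}\ge\frac{1+\ln S}{12S}\,e_{ij}.$$

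*Proof.* Assume that $r_i>r_j$. If $r_l\notin[r_j,r_i]$, one of the two terms on the left is already at least $e_{ij}$. Otherwise, let

$$\Delta=r_i-r_j,\qquad v=\frac{r_i-r_l}{\Delta},\qquad y=\frac{f(r_i)-f(r_l)}{f(r_i)-f(r_j)}.$$

Then $(e_{il}+e_{lj})/e_{ij}=vy+(1-v)(1-y)=:F$. There are three cases.

1. $v\ge1/2$. The function $f'(r)=r^{\alpha-2}$ is either increasing or varies by a factor of at most 3. So $y\ge v/3$ and $F\ge1/12$.
2. $v<1/2$ and $y\le1/2$. Then $F\ge1/4$.
3. $v<1/2<y$. For $r\in[r_l,r_i]$ we have $r-v\Delta\in[r_j,r_l]$ and $f'(r-v\Delta)\ge e^{-Sv}f'(r)$. Integration gives $1-y\ge e^{-Sv}y$. Hence $F\ge(v+e^{-Sv})/4\ge(1+\ln S)/(4S)$.

Since $(1+\ln S)/S\le1$, the lemma follows. $\square$

Call a pair $\{i,j\}$ *negative* if $w_{ij}<0$. Such a pair has $w_{ij}\ge-\delta_0$ and $|\langle i|\bar j\rangle|^2>1-\delta_0$. Because $\sum_l|\langle i|\bar l\rangle|^2=1$, every third index $l$ satisfies $w_{il},w_{lj}\ge1-2\delta_0\ge1/2$. In particular, negative pairs are disjoint.

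Choose one third index $l$ for each negative pair. Any pair $\{i,l\}$ is then used at most twice, so

$$\sum_{i<j}w_{ij}e_{ij}\ge\sum_{\text{negative }\{i,j\}}\Big[\frac{e_{il}+e_{lj}}4-\delta_0e_{ij}\Big].$$

Under the hypotheses of Lemma 1, this is non-negative if $\delta_0\le(1+\ln S)/(48S)$. For small $\delta_0$, that condition holds with

$$S=\frac{\ln(e/\delta_0)}{96\,\delta_0}.$$

On $B_{\eta'}(I/d)$ we have $r_{\max}/r_{\min}\le1+4\eta'\le3$. Thus $\sigma_\alpha\ge0$ for all $\alpha\le S/(4\eta')$, which proves (a).

For (b), let $\tau$ have all its eigenvalues larger than $e^{-S}$, and take $\rho\propto\tau^{1/\alpha}$. As $\alpha\to\infty$,

$$\alpha(r_{\max}/r_{\min}-1)\to\ln(\tau_{\max}/\tau_{\min})<S.$$

So $\sigma_\alpha\ge0$ for large $\alpha$. Equation (10), with $\tilde{\mathcal L}=\mathcal L$, gives $\sigma^{fp}(\tau)\ge0$. $\square$

## Appendix D: Proof of Proposition 3

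Only $t\ge t_0$ needs to be considered, and we may restrict $R$ to the support of $\rho_R$. The total rate is a sum of one term per copy $A_i$.

Put $Z=\mathcal L_i\rho$ and $\xi=\omega\otimes{\rm Tr}_{A_i}\rho$. Since ${\rm Tr}_{A_i}Z=0$, the term of copy $i$ equals $-{\rm Tr}[Z(\ln\rho-\ln\xi)]$. Equation (9), with the other copies included in the ancilla, gives $\rho\in B_{\eta'}(\xi)$.

On Hermitian matrices, introduce the Kubo–Mori product

$$\langle X,X'\rangle_\xi=\int_0^\infty{\rm Tr}[X(\xi+s)^{-1}X'(\xi+s)^{-1}]\,ds.$$

With $Y=\rho-\xi$, the term of copy $i$ is

$$-\int_0^1\langle Z,Y\rangle_{\xi+vY}\,dv.$$

The quadratic form $\|X\|_\xi^2$ is decreasing in $\xi$ and homogeneous of degree $-1$; this is the comparison principle used in Ref. [19]. Hence $\|X\|^2_{\xi+vY}/\|X\|_\xi^2$ lies between $(1+\eta')^{-1}$ and $(1-\eta')^{-1}$. It follows that

$$|\langle Z,Y\rangle_{\xi+vY}-\langle Z,Y\rangle_\xi|\le2\eta'\|Z\|_\xi\|Y\|_\xi.$$

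Since ${\rm Tr}_{A_i}Y=0$, we can split $Y=Y_\perp+Y_z$ into its components along $\sigma_{x,y}$ and $\sigma_z$ on $A_i$. These are orthogonal, because $\xi$ commutes with $\sigma_z\otimes I$.

Now $Z=-\Gamma Y_\perp-Y_z$ with $\Gamma<1$. So $-\langle Z,Y\rangle_\xi\ge\Gamma\|Y\|_\xi^2$ and $\|Z\|_\xi\le\|Y\|_\xi$. The term of copy $i$ is therefore at least $(\Gamma-2\eta')\|Y\|_\xi^2\ge0$. $\square$

## Appendix E: Proof of Proposition 4

Suppose that $e^{s\mathcal L}$ is positive, and let $\rho_s=e^{s\mathcal L}\rho$. We use the Gibbs variational inequality $D_1[\rho'|\omega]\ge{\rm Tr}\,\rho'h-\ln{\rm Tr}\,e^{\ln\omega+h}$ [15]. We also use data processing under positive maps, which holds on separable spaces [18]. They give

$${\rm Tr}\,\rho_sh\le D_1[\rho_s|\omega]\le D_1[\rho|\omega]={\rm Tr}\,\rho h.$$

Differentiating at $s=0$ yields $\sigma^{fp}(\rho)\ge0$.

Conversely, suppose that positivity fails. Kossakowski's criterion also holds for bounded generators on the trace class [16], so it is violated by some orthonormal pair $\varphi,\psi$. By continuity, we may take this pair in the span of finitely many eigenvectors of $\omega$. Let $\Pi$ project onto that span, and set

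$$T=P_\psi+\varepsilon\,[\Pi-P_\psi-P_\varphi+(I-\Pi)\omega]+e^{-s}P_\varphi.$$

Then $\ln T-\ln\omega=-sP_\varphi+h_\varepsilon$, where $h_\varepsilon$ is bounded and independent of $s$.

Fix $\varepsilon$ small enough that $\langle\varphi|\mathcal LT|\varphi\rangle$ has a negative limit as $s\to\infty$. For $\rho=T/{\rm Tr}\,T$,

$$\sigma^{fp}\,{\rm Tr}\,T=s\langle\varphi|\mathcal LT|\varphi\rangle-{\rm Tr}[h_\varepsilon\mathcal LT]\ \longrightarrow\ -\infty.\qquad\square$$
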